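# Artin groups commensurable with Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Artin groups that are commensurable with a Coxeter group. We also show that such a group need not be commensurable with any right-angled Artin group.

**AMS Classification** 20F36; 20F55, 20F65

Artin groups and Coxeter groups are defined by the same labelled graphs, but they are rarely close as groups. The best known exception is due to Davis and Januszkiewicz [6]: right-angled Artin groups are commensurable with right-angled Coxeter groups. Januszkiewicz and Świątkowski [11] explained this by a commensurability theorem for graph products, and extended it to all graph products of cyclic groups. The question behind this paper is which other Artin groups are commensurable with Coxeter groups.

Let $\Gamma$ be a finite graph on a vertex set $S$, with edges labelled by integers $m_{ab}\ge2$. Put $m_{ab}=\infty$ if $a,b$ are not adjacent. The Artin group $A_\Gamma$ is generated by $S$, with one relation $aba\cdots=bab\cdots$ for each edge, both sides having length $m_{ab}$. Call an edge *heavy* if its label is at least 3. Call an end $a$ of a heavy edge $ab$ *pendant* if every neighbour $c\ne b$ of $a$ satisfies $m_{ac}=m_{bc}=2$. Two groups are *commensurable* if they have isomorphic subgroups of finite index, and *strongly commensurable* if the two indices can be taken equal.

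**Theorem 1.** *For any Artin group $A_\Gamma$ the following are equivalent.*

(a) *$A_\Gamma$ is commensurable with a Coxeter group.*

(b) *$A_\Gamma$ is commensurable with a graph product of cyclic groups.*

(c) *A finite index subgroup of $A_\Gamma$ is a retract of a finite index subgroup of a finitely generated Coxeter group.*

(d) *Every heavy edge has a pendant end, and every edge with odd label has two.*

One might expect the groups in Theorem 1 to be right-angled Artin groups up to commensurability. This is false, so finite cyclic groups are really needed in (b).

**Theorem 2.** *Let $n\ge7$ and $k\ge2$. Let $\Gamma$ be an $n$-cycle with all labels 2, with a new leaf attached to each of its vertices by an edge labelled $2k$. Then $A_\Gamma$ is commensurable with a Coxeter group, but not with any right-angled Artin group.*

Condition (d) is due to Haettel [8], in a different formulation. He proved that it implies that $A_\Gamma$ is cocompactly cubulated, and conjectured that it is necessary for virtual cocompact cubulation. He proved the conjecture under a hypothesis on centralizers which holds, for instance, in FC type and in dimension two. The two-dimensional case was also settled by Huang, Jankiewicz and Przytycki [9]. These results do not yield either direction of Theorem 1. A cubulation does not provide reflections, and the Niblo–Reeves cubulation of a Coxeter group need not be cocompact [3]. We do take from [8] and [9] the source of the obstruction: the centre of a dihedral Artin group cannot be "orthogonal" to both generators.

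To prove that (d) is sufficient we extend the theorem of [11] to products in which only prescribed subgroups of adjacent vertex groups commute. To prove that it is necessary we factor the centre of a dihedral Artin subgroup inside the Coxeter group, and evaluate the factors in a linear representation. This requires no hypothesis on $A_\Gamma$. Theorem 2 is proved by an Euler characteristic count in Section 5. Consequences are collected in Section 6.

## 1 Partial graph products

**Definition.** Let $\Theta$ be a finite graph with a group $G_v$ at each vertex. Suppose that a subgroup $G_{vw}<G_v$ is given for each ordered pair of adjacent vertices. The *partial graph product* $\mathbf G$ is the quotient of the free product of the $G_v$ by the relations $[G_{vw},G_{wv}]=1$. If $G_{vw}=G_v$ for all pairs, this is the ordinary graph product.

**Theorem 1.1.** *Let $\mathbf G$ and $\mathbf G^*$ be partial graph products along the same graph. Suppose that for each $v$ a group $H_v$ embeds with the same finite index in $G_v$ and in $G_v^*$. Suppose that for each ordered adjacent pair $(v,w)$ one of the following holds:*

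1. *$G_{vw}=G_v$ and $G^*_{vw}=G^*_v$;*
2. *$H_v$ is normal in $G_v$ and in $G_v^*$, and $G_{vw}=H_v=G^*_{vw}$.*

*Then $\mathbf G$ and $\mathbf G^*$ are strongly commensurable.*

When only the first case occurs this is [11, Theorem 1]. An elementary proof of that case is given in [10].

**Proof.** Identify $G_v/H_v$ and $G_v^*/H_v$ with one finite set $Q_v$. Let $\mathcal G_v$ be the action groupoid of $G_v$ on $Q_v$, whose arrows are the pairs $(g,q)\colon q\to gq$. Let $\mathcal G_{vw}$ be the subgroupoid of arrows with $g\in G_{vw}$.

The groupoids $\mathcal G_v$ and $\mathcal G^*_v$ are connected, with the same objects and isomorphic vertex groups. Hence there is an isomorphism $\varphi_v\colon\mathcal G_v\to\mathcal G_v^*$ which is the identity on objects. It maps $\mathcal G_{vw}$ onto $\mathcal G^*_{vw}$. This is clear in case 1, and in case 2 both subgroupoids consist of all the loops.

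The group $\mathbf G$ maps onto $\prod G_v$, so it acts transitively on $Q=\prod Q_v$. Lifting the defining presentation of $\mathbf G$ gives the following presentation of the action groupoid.

- For each $v$ and each choice of the other coordinates, there is a copy of $\mathcal G_v$.
- For each edge $vw$, each pair of arrows in $\mathcal G_{vw}$ and $\mathcal G_{wv}$, and each choice of the remaining coordinates, the square they span commutes.

The maps $\varphi_v$ identify this presentation with the corresponding one for $\mathbf G^*$. So the two action groupoids are isomorphic. Their vertex groups are the point stabilizers in $\mathbf G$ and $\mathbf G^*$, and both have index $|Q|$. $\square$

## 2 From Artin groups to graph products

Write $A=A_\Gamma$. For $T\subset S$ let $A_T$ be the subgroup generated by $T$. It is the Artin group of the full subgraph on $T$ [14]. For a heavy edge $ab$ with label $m$, the element $z_{ab}=(ab)^m$ is central in $A_{ab}$.

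**Lemma 2.1.** *If $m$ is odd, then $A_{ab}$ is strongly commensurable with $F\times\mathbb Z$ for a finitely generated free group $F$.*

**Proof.** We have $A_{ab}=\langle x,y\mid x^2=y^m\rangle$, where $y=ab$ and $x=y^{(m-1)/2}a$. Thus $A_{ab}/\langle z_{ab}\rangle=\mathbb Z_2*\mathbb Z_m$. Let $\ell\colon A_{ab}\to\mathbb Z$ send $a$ and $b$ to 1, and let $F$ be its kernel.

The map $\mathbb Z_2*\mathbb Z_m\to\mathbb Z_{2m}$ induced by $\ell$ is injective on both factors. Its kernel is isomorphic to $F$, so $F$ is free of finite rank. The subgroup $\ell^{-1}(2m\mathbb Z)=F\times\langle z_{ab}\rangle$ has index $2m$ in $A_{ab}$. It is isomorphic to $F\times2m\mathbb Z$, which has index $2m$ in $F\times\mathbb Z$. $\square$

**A change of generators.** Assume (d). For each heavy edge with even label $2k$, choose one pendant end $a$. Call the other end $\beta(a)$ its *anchor*, and put $k_a=k$. A pendant end lies on only one heavy edge. Hence no anchor is a chosen end, and an odd edge meets no other heavy edge.

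Replace each chosen generator $a$ by $t_a=a\beta(a)$. The relation between $a$ and $b=\beta(a)$ becomes
$$[t_a^{k_a},b]=1 .$$

The other relations involving $a$ have the form $[a,c]=1$, and each comes together with $[b,c]=1$. If $c$ is not chosen, we may therefore replace $[a,c]=1$ by $[t_a,c]=1$. If $c$ is chosen, with anchor $d$, then each of $a,b$ is joined to each of $c,d$ by an edge labelled 2. These four relations say the same as the four relations between $t_a,b$ and $t_c,d$.

Finally, if $ab$ is an odd edge, every other vertex is joined either to both $a$ and $b$ with label 2, or to neither. So we may collapse this edge to one vertex carrying the group $A_{ab}$.

This presents $A$ as a partial graph product. Its vertex groups are infinite cyclic groups and dihedral Artin groups with odd label. The only proper edge subgroups are the groups $\langle t_a^{k_a}\rangle$, one on each edge from $t_a$ to $\beta(a)$.

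**Proposition 2.2.** *If (d) holds, then $A$ is strongly commensurable with a graph product $G$ of cyclic groups.*

**Proof.** Replace each vertex group $A_{ab}$ by $F\times\mathbb Z$, as in Lemma 2.1. Replace each $\langle t_a\rangle$ by $\langle\tau_a\rangle\times\langle\rho_a\rangle=\mathbb Z\times\mathbb Z_{k_a}$, and the edge subgroup $\langle t_a^{k_a}\rangle$ by $\langle\tau_a\rangle$. These two infinite cyclic subgroups are normal of index $k_a$. By Theorem 1.1 the resulting group $G$ is strongly commensurable with $A$.

The group $G$ is an ordinary graph product of cyclic groups. The vertex $t_a$ has become two adjacent vertices $\tau_a$ and $\rho_a$. They have the same other neighbours, except that only $\tau_a$ is adjacent to $\beta(a)$. $\square$

## 3 Centralizers in Coxeter groups

**Parabolic subgroups.** Let $W$ be a finitely generated Coxeter group. Each $w\in W$ lies in a smallest parabolic subgroup $\mathrm{Pc}(w)$, which is finite exactly when $w$ has finite order. If $w=w_1w_2$ in a parabolic subgroup $P_1\times P_2$ with parabolic factors, then $\mathrm{Pc}(w)=\mathrm{Pc}(w_1)\times\mathrm{Pc}(w_2)$. We use three further facts.

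(C1) If all irreducible factors of a parabolic subgroup $E$ are infinite, then its normalizer is a parabolic subgroup $E\times E^\perp$, where $E^\perp$ is parabolic and centralizes $E$. See [7] and [2, Lemma 2.1].

(C2) If $P=\mathrm{Pc}(w)$ is infinite, irreducible and not affine, then $\langle w\rangle$ has finite index in the centralizer of $w$ in $P$ [13, Corollary 6.3.10].

(C3) An irreducible affine group is virtually abelian, and its proper parabolic subgroups are finite.

Call the infinite irreducible factors of $\mathrm{Pc}(w)$ the *components* of $w$, and let $E(w)$ be their product. An element commuting with $w$ normalizes $\mathrm{Pc}(w)$ and hence $E(w)$. By (C1) it lies in $E(w)\times E(w)^\perp$.

**Lemma 3.1.** *For $n\ne0$, the elements $w$ and $w^n$ have the same components.*

**Proof.** Put $E=E(w^n)$ and write $w=w'w''\in E\times E^\perp$. Then $\mathrm{Pc}(w'^n)=E$, and $w''^n$ has finite order. Hence $\mathrm{Pc}(w')=E$, and $\mathrm{Pc}(w'')$ is finite. $\square$

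Now let $z\in W$ have infinite order and components $P_1,\dots,P_r$, and let $C$ be its centralizer. Since $C\subset P_1\times\dots\times P_r\times E(z)^\perp$, there are coordinate homomorphisms $\pi_i\colon C\to P_i$. Put $z_i=\pi_i(z)$. Each $z_i$ has infinite order and is central in $C$, and $z$ differs from $z_1\cdots z_r$ by a commuting element of finite order. By (C2) and (C3), the group $\pi_i(C)$ is finitely generated and virtually abelian.

**Proposition 3.2.** *Let $u\in C$, and suppose $\pi_i(u)$ has infinite order. Then there is $p\ge1$ such that $z_i^p$ commutes with a nontrivial power of every element that commutes with $u$.*

**Proof.** First, $\mathrm{Pc}(\pi_i(u))=P_i$. If $P_i$ is affine this follows from (C3). Otherwise (C2) shows that $\pi_i(u)$ has a nontrivial power equal to some $z_i^p$ with $p\geq1$, and Lemma 3.1 applies. Thus $P_i$ is a component of $u$.

If $x$ commutes with $u$, then $x=x'x''\in P_i\times P_i^\perp$, and $x'$ commutes with $\pi_i(u)$. In the non-affine case it follows that $x$ commutes with $z_i^p$. In the affine case choose $p$ so that $z_i^p$ is a translation. Some power of $x'$ is a translation too, and the same power of $x$ commutes with $z_i^p$. $\square$

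## 4 The reflection representation and the proof of Theorem 1

**Factoring the centre.** The next lemma is the only place where we use (c).

**Lemma 4.1.** *Assume (c), and let $ab$ be a heavy edge. Then $z_{ab}^N=y_1\cdots y_r$ for some $N\ge1$ and some $y_i\in A$ with the following properties.*

1. *Each $y_i$ commutes with a nontrivial power of every element of $A_{ab}$.*
2. *For each $i$ there is an element $u_i$, conjugate in $A_{ab}$ to $a$ or to $b$, such that $y_i$ commutes with a nontrivial power of every element of $A$ that commutes with $u_i$.*

**Proof.** Let $H<A$ and $W_0<W$ have finite index, with $H<W_0$, and let $\sigma\colon W_0\to H$ be a retraction. Put $D=H\cap A_{ab}$. Choose a nontrivial positive power $z\in D$ of $z_{ab}$, and use the notation of Section 3. Note that $D\subset C$.

Fix $i$. The group $\pi_i(D)$ has a free abelian subgroup of finite index, of finite rank. Let $D_1$ be its preimage in $D$. There is a homomorphism $\theta\colon D_1\to\mathbb Z$ which factors through $\pi_i$ and is nonzero on some power $z'\in D_1$ of $z$.

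Let $T\colon A_{ab}\to\mathbb Z$ be the transfer of $\theta$. Thus $T(g)$ is a sum of values of $\theta$ on conjugates of powers of $g$. Since $z'$ is central,
$$T(z')=[A_{ab}:D_1]\,\theta(z')\ne0 .$$
Hence $T(a)\neq 0$ or $T(b)\neq 0$. So $\theta$ is nonzero on a power $u$ of some conjugate $u_i$ of $a$ or $b$, and $\pi_i(u)$ has infinite order. Proposition 3.2 now gives an exponent $p_i$.

Choose a common multiple $M$ of the $p_i$ such that $z_i^M\in W_0$ for all $i$ and $z^M=z_1^M\cdots z_r^M$. Put $y_i=\sigma(z_i^M)$. The element $z_i^M$ commutes with $D$, and with a nontrivial power, lying in $H$, of each element of $A$ commuting with $u_i$. Since $\sigma$ is the identity on $H$, the same holds for $y_i$. $\square$

**The representation.** Fix a real number $q>1$. Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and the symmetric bilinear form
$$B(\alpha_s,\alpha_s)=1+q,\qquad B(\alpha_s,\alpha_t)=-2\sqrt q\,\cos(\pi/m_{st}).$$
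The formula
$$s\cdot v=v-B(\alpha_s,v)\,\alpha_s$$
defines an action of $A$ on $V$. It is the reflection representation of the Hecke algebra [5, Section 9]. Let $V_T$ be the span of the $\alpha_t$ with $t\in T$. We need three properties.

- The generator $s$ multiplies $\alpha_s$ by $-q$ and fixes $\alpha_s^\perp$. So a linear map commuting with a nontrivial power of $s$ preserves both subspaces, and commutes with $s$.
- For a heavy edge $ab$ with label $m$, we have $V=V_{ab}\oplus V_{ab}^\perp$. On $V_{ab}$ the element $ab$ has determinant $q^2$ and trace $2q\cos(2\pi/m)$. Hence $z_{ab}$ acts as the scalar $q^m$ on $V_{ab}$, and trivially on $V_{ab}^\perp$.
- The subgroup $A_T$ acts trivially on $V/V_T$.

The following observation is immediate from the formula for $s\cdot v$.

$(*)$ If a linear map commutes with $s$, and $v$ is an eigenvector of it with $B(\alpha_s,v)\neq0$, then $v$ and $\alpha_s$ have the same eigenvalue.

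In particular, let $ab$ be heavy, and let $y\in A$ commute with nontrivial powers of $a$ and $b$. Then the action of $y$ on $V$ commutes with that of $A_{ab}$, and $y$ acts on $V_{ab}$ as a scalar. Denote this scalar by $\lambda(y)$.

For an edge $ac$, put $x_{ac}=c$ if $m_{ac}=2$, and $x_{ac}=z_{ac}$ otherwise. In both cases $x_{ac}$ commutes with $a$, and multiplies $\alpha_c$ by a number of absolute value greater than 1.

**Lemma 4.2.** *Let $ab$ be a heavy edge and let $c\ne b$ be a neighbour of $a$. Suppose $y\in A$ commutes with nontrivial powers of $a$, $b$ and $x_{ac}$.*

1. *If $m_{bc}<\infty$ and $m_{ac},m_{bc}$ are not both 2, then $y$ acts as a scalar on $V_{abc}$.*
2. *If $m_{bc}=\infty$, then $\lambda(y)=1$.*

**Proof.** (1) Put $v=(1+q)\alpha_c-B(\alpha_a,\alpha_c)\alpha_a$. We claim that $v$ is an eigenvector of $y$. If $m_{ac}=2$, then $v$ is a multiple of $\alpha_c$, and the claim is clear. Otherwise $y$ preserves the eigenspace $V_{ac}$ of a power of $z_{ac}$, and $v$ spans $V_{ac}\cap\alpha_a^\perp$.

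Now
$$B(\alpha_b,v)=(1+q)B(\alpha_b,\alpha_c)-B(\alpha_a,\alpha_c)B(\alpha_a,\alpha_b).$$
The first term is at most 0 and the subtracted product is at least 0. They are not both 0, so $B(\alpha_b,v)<0$. By $(*)$ the eigenvalue of $v$ is $\lambda(y)$.

(2) Since $b$ and $c$ are not adjacent,
$$A=A_{S\setminus\{c\}}*_{A_{S\setminus\{b,c\}}}A_{S\setminus\{b\}} .$$
Let $e$ be the base edge of the Bass–Serre tree. Every nontrivial power of $b$ fixes one end of $e$, and every nontrivial power of $x_{ac}$ fixes the other. None of these powers fixes $e$, because none acts trivially on $V/V_{S\setminus\{b,c\}}$.

So the fixed subtrees of the two given powers are disjoint, and $e$ is the shortest path between them. The element $y$ preserves both subtrees, and therefore fixes $e$. Thus $y\in A_{S\setminus\{b,c\}}$, and $y$ acts trivially on $V/V_{S\setminus\{b,c\}}$. Since $y\alpha_b=\lambda(y)\alpha_b$, we get $\lambda(y)=1$. $\square$

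**Proof of Theorem 1.** Proposition 2.2 shows that (d) implies (b). A graph product of cyclic groups has finite index in a Coxeter group [11, Corollary 5.11], so (b) implies (a). Clearly (a) implies (c).

Assume (c), and suppose that a heavy edge $ab$ with label $m$ violates (d). Take $y_i$ and $u_i$ from Lemma 4.1. Write $u_i=g_is_ig_i^{-1}$ with $s_i\in\{a,b\}$ and $g_i\in A_{ab}$. We may take $s_i$ to be a non-pendant end. Indeed, if $m$ is even then neither end is pendant, and if $m$ is odd then $a$ and $b$ are conjugate in $A_{ab}$.

Put $y_i'=g_i^{-1}y_ig_i$. This element commutes with nontrivial powers of $a$ and $b$, and with a nontrivial power of $x_{s_ic}$ for every neighbour $c$ of $s_i$. It acts on $V$ in the same way as $y_i$, because the action of $y_i$ commutes with that of $A_{ab}$.

Suppose first that some $c$ is adjacent to both $a$ and $b$, with labels not both 2. By Lemma 4.2(1), every $y_i$ acts as a scalar on $V_{abc}$. Hence so does $z_{ab}^N$. But $z_{ab}^N$ acts as $q^{mN}$ on $V_{ab}$, and it fixes the nonzero subspace $V_{abc}\cap V_{ab}^\perp$. This is a contradiction.

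Suppose there is no such $c$. Since $s_i$ is not pendant, it has a neighbour outside $\{a,b\}$ which is not adjacent to the other end of $ab$. By Lemma 4.2(2), $\lambda(y_i)=1$ for all $i$. Then $q^{mN}=\lambda(z_{ab}^N)=1$, again a contradiction. $\square$

## 5 The graph of axes and the proof of Theorem 2

The graph in Theorem 2 satisfies (d). The group $G$ of Proposition 2.2 is the graph product along a cycle $b_1,\dots,b_n$ with a path $b_i,\tau_i,\rho_i$ attached at each vertex. The $\rho_i$ have order $k$, and the other generators have infinite order.

Suppose that a group $H$ has finite index both in $G$ and in the right-angled Artin group $R$ of a graph $\Lambda$. We may assume that $H$ is normal in $R$. We will derive linear equations on $\Lambda$ and show that they have no solution. The graph of axes used below is a version of the extension graph of Kim and Koberda [12]. Linear systems on such graphs were used to study commensurability in [4].

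**Axes.** Identify two infinite cyclic subgroups of a group if they intersect nontrivially. An *axis* is a class containing a subgroup whose centralizer contains a nonabelian free group. Join two distinct axes if they have commuting representatives. The groups $G$, $H$ and $R$ have the same graph of axes $\mathcal X$.

Recall the centralizer theorem for graph products of cyclic groups [15], [1]. The centralizer of a cyclically reduced element is the direct product of a virtually abelian group and the subgroup generated by the vertices adjacent to all of its support. The first factor has rank at most the number of join factors of the support.

It follows that $G$ contains no $\mathbb Z^3$, and that its axes are the translates of the $b_i$ and $\tau_i$. Hence $\Lambda$ has no triangle. It has no square either. If $u,u'$ were opposite vertices of a square, the elements $uu'^j$ would give infinitely many $R$-orbits of axes. Therefore the axes of $R$ are the translates of the vertices of $\Lambda$ of degree at least 2. Let $\Lambda'$ be the full subgraph on these vertices.

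For both $P=G$ and $P=R$ we then have the following description.

- An axis $x$ is represented by a unique conjugate $x^P$ of a standard generator.
- The stabilizer of a vertex $v$ that is an axis is $\langle v\rangle\times L_v$, where $L_v$ is the free product of the groups of the neighbours of $v$.
- The neighbours of $v$ in $\mathcal X$ are the $L_v$-translates of those of its neighbours in the defining graph that are axes. Such a neighbour $u$ has stabilizer $\langle u\rangle$ in $L_v$.

By a *block* of a graph we mean a maximal 2-connected subgraph that contains a cycle.

**Lemma 5.1.** *Let $P$ be $G$ or $R$. The blocks of $\mathcal X$ are the translates of the graphs $P_0\cdot\Theta_0$, where $\Theta_0$ is a block of the defining graph and $P_0$ is the subgroup it generates. The stabilizer of $P_0\cdot\Theta_0$ is $P_0$.*

**Proof.** For $g\in P_0$ and $s\in\Theta_0$, the graphs $g\Theta_0$ and $gs\Theta_0$ share an edge. Hence $P_0\cdot\Theta_0$ is 2-connected.

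Split $P$ along the connected components and the cut vertices of its graph, and let $T$ be the Bass–Serre tree. Each edge stabilizer of $T$ is trivial or is generated by some $x^P$, so distinct axes fix no common edge. For an edge $xy$ of $\mathcal X$, the group $\langle x^P,y^P\rangle\cong\mathbb Z^2$ fixes a unique vertex of $T$. The edges of $P_0\cdot\Theta_0$ are exactly those for which this vertex is the coset $P_0$.

Consider an embedded cycle in $\mathcal X$. Two consecutive edges, meeting at $x$, give two vertices of $T$ joined by a geodesic fixed by $x^P$. These geodesics form a closed walk in $T$ that repeats no edge, so they are all trivial. Thus all edges of the cycle give the same vertex of $T$, and the lemma follows. $\square$

Call an axis *inner* if it lies on a cycle of $\mathcal X$, and *outer* otherwise. In $G$ the inner axes are the translates of the $b_i$, and the outer axes are the translates of the $\tau_i$. So every inner axis has an outer neighbour, and all neighbours of an outer axis are inner. By Lemma 5.1, a vertex of $\Lambda'$ is inner exactly when it lies on a cycle of $\Lambda$.

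**The equations.** For an axis $x$, define a positive rational number $f(x)$ by
$$(x^R)^p=(x^G)^{\pm pf(x)}\in H$$
for sufficiently divisible $p$. The function $f$ is $H$-invariant. For $u\in\Lambda'$ let $\bar f(u)$ be the average of $f(ru)$ over $r\in R/H$.

**Lemma 5.2.**

1. *If $v$ has degree $d$ in a block $\Lambda_0$ of $\Lambda$, then $\sum\bar f(u)=2(d-1)$, where $u$ runs over the neighbours of $v$ in $\Lambda_0$.*
2. *If $v$ is outer and has degree $d$ in $\Lambda$, then $\sum\bar f(u)=(d-1)\,k/(k-1)$, where $u$ runs over the neighbours of $v$ in $\Lambda'$.*

**Proof.** Fix $r\in R$ and put $x=rv$. In case 1, consider the stabilizers of the pair formed by $x$ and the block of $\mathcal X$ containing $r\Lambda_0$, and consider only neighbours of $x$ in that block. In case 2, consider the stabilizers of $x$ and all its neighbours.

The stabilizers in $G$ and $R$ have the form $\langle x^G\rangle\times L^G$ and $\langle x^R\rangle\times L^R$, where $L^R$ is free of rank $d$. In case 1, $L^G$ is free of rank 2 and has $\nu=2$ orbits of neighbours. In case 2, $L^G=\mathbb Z*\mathbb Z_k$ and has $\nu=1$ orbit of neighbours.

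The centre of the stabilizer in $H$ is its intersection with either cyclic factor. The quotient $L$ by this centre therefore embeds in $L^G$ and in $L^R$, with finite indices $i_G$ and $i_R$. Comparing Euler characteristics gives
$$i_G\,\chi(L^G)=i_R\,\chi(L^R).$$

The stabilizers of a neighbour $y$ in $L^G$ and $L^R$ are generated by the images of $y^G$ and $y^R$. Let $d^G(y)$ and $d^R(y)$ be the indices in them of the stabilizer of $y$ in $L$. By the definition of $f$ we have $d^G(y)=f(y)\,d^R(y)$.

Sum this equality over the $L$-orbits of neighbours. The left side gives $\nu\, i_G$. On the right, the $L^R$-orbit of $ru$ contributes $i_R$ times the average of $f(g\,ru)$ over $g\in L\backslash L^R$. So the sum over $u$ of these averages is
$$\nu\,\frac{i_G}{i_R}=\nu\,\frac{\chi(L^R)}{\chi(L^G)} .$$
Here $\chi(L^R)=1-d$, while $\chi(L^G)$ is $-1$ in case 1 and $1/k-1$ in case 2. Averaging over $r\in R/H$ gives both formulas. $\square$

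**Lemma 5.3.** *Every block $\Lambda_0$ of $\Lambda$ contains three consecutive vertices of degree 2 in $\Lambda_0$.*

**Proof.** Let $\Theta_0$ be the cycle $b_1,\dots,b_n$, and let $G_0$ be the right-angled Artin group it generates. By Lemma 5.1 we may regard $\Lambda_0$ as a finite subgraph of $G_0\cdot\Theta_0$ in which all degrees are at least 2.

We use normal forms in $G_0$. An element $g$ is the shortest in its coset $g\langle U\rangle$, for $U\subset\Theta_0$, exactly when no reduced word for $g$ ends with a letter of $U^{\pm1}$. In that case $|gh|=|g|+|h|$ for all $h\in\langle U\rangle$. Define the *height* of an edge $g\cdot e$ as the length of the shortest element of $g\langle e\rangle$.

Let $g\cdot e$ be an edge of $\Lambda_0$ of greatest height, with $g$ shortest. The generators with which reduced words for $g$ can end commute pairwise, so they form a set $U$ which is empty, a vertex or an edge of $\Theta_0$. Let $I$ be the set of vertices of $\Theta_0$ which are neither in $U$ nor adjacent to it. It consists of at least $n-4\ge3$ consecutive vertices. The edge $e$ misses $U$, so it has an end in $I$.

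Let $b_i\in I$. Then $g$ is shortest in $g\langle b_{i-1},b_i,b_{i+1}\rangle$. Every edge of $G_0\cdot\Theta_0$ at $g\cdot b_i$ has the form $gh\cdot b_ib_j$, where $j=i\pm1$ and $h\in\langle b_{i-1},b_{i+1}\rangle$ is shortest in $h\langle b_j\rangle$. Its height is $|g|+|h|$.

So if $g\cdot b_i$ belongs to $\Lambda_0$, its edges in $\Lambda_0$ are exactly the two edges of $g\Theta_0$ at that vertex. Starting from $g\cdot e$ and moving along $I$, we see that all vertices of $gI$ lie in $\Lambda_0$ and have degree 2 there. $\square$

**Proof of Theorem 2.** The first assertion follows from Theorem 1. For the second, note that $\Lambda$ has a block, because $\mathcal X$ does. Since $\Lambda$ is finite, there are a block $\Lambda_0$ and a vertex $o\in\Lambda_0$ such that every path from $\Lambda_0$ to a vertex of another block passes through $o$.

Let $u\ne o$ be a vertex of $\Lambda_0$. It has an outer neighbour $w\in\Lambda'$. Any other neighbour of $w$ in $\Lambda'$ would be inner. It could not lie in $\Lambda_0$, because $w$ is on no cycle, and it could not lie in another block, by the choice of $o$. Thus $u$ is the only neighbour of $w$ in $\Lambda'$. Lemma 5.2(2) gives
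$$\bar f(u)\ge\frac{k}{k-1}>1 .$$

By Lemma 5.3 there is a vertex $v$ of degree 2 in $\Lambda_0$ which is not adjacent to $o$. Take $o$ itself if it is one of the three vertices of that lemma, and the middle one otherwise. By Lemma 5.2(1), the values of $\bar f$ at the two neighbours of $v$ add up to 2. But both values exceed 1, a contradiction. $\square$

## 6 Applications, examples and comments

### Special cases of Theorem 1

Condition (d) excludes every triangle with more than one heavy edge, and every triangle is excluded whose heavy edge has a neighbour not commuting with both of its ends. In the familiar families it gives the following.

**Corollary 6.1.** *The braid group $B_n$ is commensurable with a Coxeter group if and only if $n\le3$. If $\Gamma$ is connected and all its edges are heavy, then $A_\Gamma$ is commensurable with a Coxeter group if and only if $\Gamma$ has at most one edge or is a star with even labels.*

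**Proof.** For $n\ge4$ the graph of $B_n$ has two adjacent edges labelled 3, so (d) fails. If all edges are heavy, the pendant ends are exactly the leaves. $\square$

### Graph products of Artin groups

A graph product of Artin groups is an Artin group, and it satisfies (d) exactly when all its vertex groups do. So it is commensurable with a Coxeter group if and only if each vertex group is. The negative half of this statement holds with arbitrary other vertex groups.

**Corollary 6.2.** *If $\Gamma$ violates (d), then no finitely generated group having $A_\Gamma$ as a retract is commensurable with a Coxeter group. This applies in particular to graph products with $A_\Gamma$ as a vertex group.*

**Proof.** Let $\sigma\colon K\to A_\Gamma$ be a retraction, and let $K_0$ have finite index both in $K$ and in a Coxeter group. Put $H=K_0\cap A_\Gamma$. Then $K_0\cap\sigma^{-1}(H)$ has finite index in $K_0$ and retracts onto $H$. So (c) holds, contrary to Theorem 1. $\square$

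### When can the target be right-angled?

**Proposition 6.3.** *Assume (d).*

1. *If all even labels are powers of 2, then $A_\Gamma$ is commensurable with a right-angled Coxeter group.*
2. *If the anchors can be chosen to commute pairwise, then $A_\Gamma$ is commensurable with a right-angled Artin group. This applies if all heavy labels are odd, and to stars with even labels.*

**Proof.** Let $G$ be the graph product of Proposition 2.2.

(1) The group $\mathbb Z$ is strongly commensurable with the infinite dihedral group, and $\mathbb Z_{2^j}$ with $(\mathbb Z_2)^j$. Apply Theorem 1.1 to $G$.

(2) Let $K$ be a common multiple of the $k_a$. For an anchor $b$, consider the map to $\mathbb Z_K$ which sends $b$ to a generator and kills the other vertex groups. By Bass–Serre theory, its kernel is the graph product along $K$ copies of the graph glued over the star of $b$, with $b^K$ in place of $b$. Pass to such kernels for all anchors in turn. The anchors are pairwise adjacent, so none of them is ever duplicated.

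The vertex $\rho_a$ is not adjacent to $\beta(a)$, but all its neighbours are, and the same remains true of its copies. So the step at $\beta(a)$ replaces each copy of $\rho_a$ by $K$ pairwise non-adjacent vertices with the same neighbours. Regard these as one vertex, whose group is the free product of $K$ copies of $\mathbb Z_{k_a}$.

This group is virtually free, and its Euler characteristic $1-K(1-1/k_a)$ is a nonpositive integer. It is therefore strongly commensurable with the free group of the same Euler characteristic. By Theorem 1.1, the final subgroup of $G$ is commensurable with a graph product of free groups, which is a right-angled Artin group. $\square$

Theorem 2 shows that the hypothesis on anchors cannot be dropped. We have not determined exactly which Artin groups are commensurable with right-angled Artin groups, or with right-angled Coxeter groups. Our arguments also use commutation in an essential way, and they do not decide which Artin groups are quasi-isometric to Coxeter groups.
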